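\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mF}{\mathbb F}
\newcommand{\mC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1:}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-3mm}{-2mm}{\bfseries\normalsize}}
\makeatother
\newcommand{\sbsn}{\subsection{\hspace{-3mm}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{cyclic}{Cyclic Schur Group Theorem}
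\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On schurity of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group is Schur if each Schur ring over it comes from a permutation group containing the right translations. Evdokimov, Kov\'acs and Ponomarenko confined the abelian Schur groups to an explicit list. We obtain such a list for all finite groups. It follows that the order of a Schur group has at most four prime divisors, which is best possible. We also prove that there are infinitely many non-abelian Schur groups, answering a question of Olshansky. Namely, the non-abelian group of order $3p$ is Schur unless the prime $p$ equals $31$ or $3a^2+3a+1$, and the dihedral group of order $2p$ is Schur for almost all primes $p\equiv1\pmod 4$.
\end{abstract}

\section{Introduction}

All groups in this paper are finite. If a permutation group on a group $G$ contains the right translations, then the orbits of its stabilizer of $1_G$ span a subring of the group ring of~$G$. This is the model example of a {\it Schur ring}, or {\it S-ring} (see Section~\ref{s:rings}), and the S-rings that arise in this way are said to be {\it schurian}. Wielandt~\cite{Wie64} found S-rings that are not schurian, and P\"oschel~\cite{Poe} proposed to determine the groups over which there are none.

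\begin{definition}
A Schur group is a group that admits no non-schurian S-ring.
\end{definition}

For cyclic groups the problem was solved by Evdokimov, Kov\'acs and Ponomarenko~\cite{EKP1}.

\begin{cyclic}
The orders of the cyclic Schur groups are exactly the numbers
\begin{equation}\label{orders}
p^k,\quad pq^k,\quad 2pq^k,\quad pqr,\quad 2pqr
\end{equation}
with $k\ge0$ and distinct primes $p,q,r$, one of which may be~$2$.
\end{cyclic}

The main result of their next paper~\cite{EKP2} places every other abelian Schur group among six elementary abelian groups and nine infinite families. Which members of these families are Schur was decided in a series of papers that includes~\cite{MP,PR} and was completed by Ryabov in 2026~\cite{RyI,RyII}.

Much less has been known outside the abelian case. Ponomarenko and Vasil'ev~\cite{PV} proved that a Schur group is metabelian and that its order has at most seven prime divisors. Ryabov obtained a list of candidates among nilpotent groups~\cite{RyN}, and necessary conditions for dihedral and Frobenius groups~\cite{RyD}. Our first theorem extends the result of~\cite{EKP2} to all groups. Below $F_{p,n}$ is the Frobenius group of order $pn$ with kernel $\mZ_p$, and $G_{16}$ is the central product of $D_8$ and~$\mZ_4$.

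\begin{theorem}\label{main}
Up to isomorphism, every non-abelian Schur group occurs in the following list:
\begin{enumerate}
\item[{\rm(1)}] $\mZ_m\rtimes\mZ_n$, where $m$ and $n$ are coprime and $mn$ is one of the numbers~\eqref{orders},
\item[{\rm(2)}] $Q_8$, $G_{16}$, $D_{2^k}$, $Q_8\times\mZ_p$,
\item[{\rm(3)}] $D_{24}$, $D_{4p^k}$, $D_{4pq}$, $D_{4p}\times\mZ_q$, $D_{2p}\times D_{2q}$,
\item[{\rm(4)}] $\mZ_2\times F_{p,2^k}$, $\mZ_2\times F_{p,2q}$, $\mZ_3\times F_{p,3}$, $\mZ_6\times F_{p,3}$, $\mZ_3\times F_{p,6}$,
\item[{\rm(5)}] $\alt(4)$ and the Frobenius groups $(E_4\times\mZ_p)\rtimes\mZ_3$.
\end{enumerate}
In {\rm(2)--(5)}, $p$ and $q$ are distinct odd primes and $k\ge1$.
\end{theorem}

Item (2) is the nilpotent case, which is taken from~\cite{RyN}. Comparing orders in this list and in that of~\cite{EKP2} with~\eqref{orders}, we get the sharp form of the bound of Ponomarenko and Vasil'ev.

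\begin{corollary}
A Schur group of order $n$ exists if and only if $\mZ_n$ is Schur. In particular, the order of a Schur group has at most four prime divisors, and at most three if it is odd.
\end{corollary}

In the opposite direction, Olshansky asked in 2013 whether there are infinitely many non-abelian Schur groups (see~\cite{RyD}). The closest result is Ryabov's theorem~\cite{RyD} that $D_{2p}$ is Schur when $p$ is a Fermat prime or a prime $4q+1$ with $q$ prime; neither set of primes is known to be infinite. We answer the question affirmatively, both for odd and for even order.

\begin{theorem}\label{3p}
Let $p\equiv1\pmod3$ be a prime that is neither $31$ nor of the form $3a^2+3a+1$. Then $F_{p,3}$ is a Schur group. In particular, this is so for all primes $p\equiv13\pmod{15}$.
\end{theorem}

\begin{theorem}\label{2p}
Let $p$ be an odd prime. The group $D_{2p}$ is Schur if and only if the design of every nontrivial difference set in $\mZ_p$ has a $2$-transitive automorphism group.
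\end{theorem}

\begin{theorem}\label{dens}
The primes $p\equiv1\pmod4$ for which $\mZ_p$ contains a nontrivial difference set have density zero among the primes. Consequently, $D_{2p}$ is Schur for almost all primes $p\equiv1\pmod4$.
\end{theorem}

The necessity in Theorem~\ref{2p} is due to~\cite{PV}, where it is used to show that $D_{2p}$ is not Schur for $p\equiv3\pmod4$, $p>11$. Thus the primes $p$ for which $D_{2p}$ is Schur have density exactly~$1/2$.

Theorem~\ref{main} is a necessary condition only, and we do not determine which groups in its list are Schur. By Theorem~\ref{2p}, doing so would involve an open existence problem for difference sets in groups of prime order. The following may be more accessible.

\begin{question}
Which of the families in Theorem~\ref{main} contain infinitely many Schur groups?
\end{question}

Sections~\ref{s:rings} and~\ref{s:aut} contain the background. In Section~\ref{s:non} we construct the non-schurian S-rings from which Theorem~\ref{main} is deduced in Section~\ref{s:main}. The S-rings over $D_{2p}$ and $F_{p,3}$ are studied in Section~\ref{s:frob}, and Section~\ref{s:sieve} contains the sieve argument for Theorem~\ref{dens}. Computer calculations enter the proofs only through the published results collected in Theorem~\ref{known}.

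\medskip
{\bf Notation.}
The cyclic, elementary abelian and dihedral groups of order $n$ are $\mZ_n$, $E_n$ and~$D_n$; thus $F_{p,2}=D_{2p}$. The quaternion group is~$Q_8$.

We put $G^\#=G\setminus\{1\}$, and $\un X=\sum_{x\in X}x$ for $X\subset G$.

The group induced by $K\le\aut(G)$ on an invariant subgroup $B$ is~$K^B$.

The number of prime factors of $|G|$, counted with multiplicity, is~$\Omega(G)$.

\section{S-rings}\label{s:rings}

The general facts recalled in this section and the next can be found in~\cite{Wie64,CP}.

Let $\mathcal S$ be a partition of $G$ that contains $\{1\}$ and is invariant under inversion. If the span $\A$ of the elements $\un X$, $X\in\mathcal S$, is closed under multiplication, then it is an {\it S-ring} over~$G$ with {\it basic sets} $X\in\mathcal S$ and {\it rank}~$|\mathcal S|$. We take complex coefficients and view the elements of $\mC G$ as functions on~$G$. A subspace of $\mC G$ is an S-ring exactly when it contains $1$ and $\un G$ and is closed under the product, the pointwise product, and the map $a\mapsto a^*$, where $a^*(x)=a(x^{-1})$. Hence an intersection of S-rings is an S-ring, and so is the set of $*$-invariant elements of a commutative S-ring.

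Unions of basic sets are {\it $\A$-sets}, and the subgroups among them are {\it $\A$-groups}. Products of $\A$-sets are $\A$-sets, and an $\A$-set generates an $\A$-group. We call $X$ {\it symmetric} if $X=X^{-1}$. The coefficients of $\un H\,\un X$ give the following.

\begin{lemma}\label{cosets}
A basic set $X$ has the same number of elements in all right cosets of an $\A$-group $H$ that it meets.
\end{lemma}

If $L\trianglelefteq U$ are $\A$-groups, then $\A$ induces an S-ring $\A_{U/L}$ over~$U/L$. Conversely, let $L\le U\le G$ with $L\trianglelefteq G$, and take S-rings over $U$ and $G/L$ that induce the same S-ring over~$U/L$. The basic sets of the first one, together with the preimages of the basic sets of the second that lie outside $U/L$, define an S-ring over~$G$. This is their {\it $U/L$-wreath product}, or simply {\it wreath product} if $U=L$.

The orbits of a group $K\le\aut(G)$ define the {\it cyclotomic} S-ring $\cyc(K,G)$. Every S-ring over a group of prime order is cyclotomic.

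A subset $D$ of a group $P$ of prime order $p$ is a {\it difference set} if $\un D^*\un D$ is constant on~$P^\#$. It is {\it nontrivial} if $1<|D|<p-1$, and its translates are the blocks of its {\it design}. If $P<D_{2p}$ and $h$ is an involution, then $\{1\}$, $P^\#$, $hD$, $h(P\setminus D)$ are the basic sets of an S-ring $\A(D)$ over $D_{2p}$ \cite[Lemma~5.1]{PV}.

Finally, every S-ring is a semisimple algebra. If its irreducible character $\psi$ has multiplicity $m_\psi$ in the module $\mC G$, then the corresponding central idempotent is
\begin{equation}\label{idem}
e_\psi=\frac{m_\psi}{|G|}\sum_{X\in\mathcal S}\frac{\psi(\un X^*)}{|X|}\,\un X .
\end{equation}

\section{Schurian S-rings and automorphism groups}\label{s:aut}

The group $\aut(\A)$ consists of the permutations $f$ of $G$ for which $x^f(y^f)^{-1}$ and $xy^{-1}$ always lie in one basic set. The S-ring $\A$ is schurian if and only if every basic set is an orbit of the stabilizer $\aut(\A)_1$. Cyclotomic S-rings, S-rings of rank~$2$ and wreath products of schurian S-rings are schurian. So is any S-ring whose automorphism group has a regular subgroup that is a Schur group.

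Automorphisms permute the right cosets of each $\A$-group. In particular, if $G=G_1\times G_2$ with $\A$-groups $G_1$ and $G_2$, then every $f\in\aut(\A)_1$ has the form $f_1\times f_2$.

We use the following known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item[{\rm(1)}] Sections of Schur groups are Schur {\rm\cite{Poe}}, and Schur groups are metabelian~{\rm\cite{PV}}.
\item[{\rm(2)}] A non-cyclic abelian Schur $p$-group is $E_8$, $E_{16}$, $E_{32}$, $E_{27}$, or $\mZ_p\times\mZ_{p^k}$ with $p\le3$~{\rm\cite{EKP2}}.
\item[{\rm(3)}] A non-abelian nilpotent Schur group is $Q_8$, $G_{16}$, $D_{2^k}$, or $Q_8\times\mZ_p$ with an odd prime $p$ {\rm\cite[Theorem~1.1]{RyN}}.
\item[{\rm(4)}] The two non-abelian groups $E_9\rtimes\mZ_2$, the group $\mZ_2\times\alt(4)$, and the Frobenius groups $E_8\rtimes\mZ_7$, $E_{16}\rtimes\mZ_3$, $E_{16}\rtimes\mZ_5$ are not Schur {\rm\cite[Section~3]{PV}}.
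\item[{\rm(5)}] If $p$ is an odd prime, $k\ge3$ and $D_{2^kp}$ is Schur, then $2^kp=24$ {\rm\cite[Theorem~1.2]{RyD}}.
\end{enumerate}
\end{theorem}

The next lemma moves S-rings from a direct product to a semidirect one. Let $G=N\rtimes H$ and $G_0=H\times N$, and identify $hn\in G$ with $(h,n)\in G_0$. For $y=hn$, let $\lambda_y\in\aut(G_0)$ act trivially on $H$ and as conjugation by $h$ on~$N$.

\begin{lemma}\label{twist}
Let $\A_0$ be an S-ring over $G_0$. Suppose that each $\lambda_y$ permutes the basic sets, and that this permutation depends only on the basic set containing~$y$. Then the same partition defines an S-ring $\A$ over~$G$, which is schurian if and only if $\A_0$ is.
\end{lemma}
\begin{proof}
Write $\circ$ for the product and $y'$ for the inverse of $y$ in $G_0$. Then
\[
xy=x^{\lambda_y}\circ y\quad\text{and}\quad xy^{-1}=(x\circ y')^{\lambda_y^{-1}}.
\]
Let $X,Y$ be basic sets and $y\in Y$. The first equality gives $\un X\,\un Y=\un{X^{\lambda_y}}\circ\un Y$. By the second, $Y^{-1}$ is contained in the basic set $(Y')^{\lambda_y^{-1}}$, which has the same size. Thus $\A$ is an S-ring. The second equality also shows that a permutation fixing every basic set belongs to $\aut(\A)$ if and only if it belongs to $\aut(\A_0)$. Hence $\aut(\A)_1=\aut(\A_0)_1$.
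\end{proof}

\section{Sufficient conditions of non-schurity}\label{s:non}

\sbsn
Let $G=V\rtimes Q$, where $V$ is elementary abelian; inside $V$ we use additive notation. By a {\it hyperplane system} we mean a symmetric set $T\subset Q^\#$ together with maximal subgroups $V_t<V$, $t\in T$, such that
\begin{enumerate}
\item[(H1)] $V_{t^{-1}}=(V_t)^{t^{-1}}$,
\item[(H2)] if $s,t\in T$ are distinct and $V_s=V_t$, then $st^{-1}\in T$ and $V_{st^{-1}}=V_{t^{-1}}$.
\end{enumerate}
Put $V_1=0$, and $V_t=V$ for the remaining $t\in Q$. A {\it solution} of the system is a map $w:Q\to V$ such that $w(ty)-w(y)\in(V_t)^y$ for all $t,y\in Q$.

\begin{lemma}\label{hyper}
If $G$ is Schur and $t,y\in Q$, then every element of $(V_t)^y$ equals $w(ty)-w(y)$ for some solution~$w$.
\end{lemma}
\begin{proof}
Two distinct maximal subgroups generate $V$, so $(V_{st^{-1}})^t\le V_s+V_t$ for all $s,t\in Q$. Equivalently, $V_{st}\le(V_s)^t+V_t$. Together with (H1), this shows that the sets $xV_t$, where $t\in Q$ and $x\in tV$, are the basic sets of an S-ring~$\A$.

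Any $f\in\aut(\A)_1$ fixes each coset of $V$ and commutes with the left multiplications by elements of~$V$. Hence there is a map $w:Q\to V$ with $w(1)=0$ such that $x^f=xw(y)$ for $x\in yV$. The definition of an automorphism says precisely that $w$ is a solution. Since $tV_t$ is an orbit of $\aut(\A)_1$, the claim holds for $y=1$. The general case follows because $u\mapsto w(uy^{-1})^y$ is a solution whenever $w$ is.
\end{proof}

The case $E_4\times D_{2p}$ of the next statement was proved in~\cite{RyD}.

\begin{proposition}\label{three}
The following groups are not Schur:
\begin{enumerate}
\item[{\rm(1)}] $E_{r^2}\times F_{p,q}$, where $p,q,r$ are primes and $r\ne p$,
\item[{\rm(2)}] $E_4\rtimes Q$, where $Q$ is abelian of odd order greater than $3$ and acts nontrivially,
\item[{\rm(3)}] the Frobenius groups $E_{27}\rtimes\mZ_{13}$ and $E_{32}\rtimes\mZ_{31}$.
\end{enumerate}
\end{proposition}
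\begin{proof}
In each case we give a system for which the conclusion of Lemma~\ref{hyper} fails.

(1) Let $V=\mF_r^2$, and let $Q=F_{p,q}$ have kernel $P$ and distinct complements $Q_1,Q_2$. Define $V_t$ by the equation $v_1=v_2$ for $t\in P^\#$, and by $v_i=0$ for $t\in Q_i^\#$. Let $w=(w_1,w_2)$ be a solution, and let $\bar w_i$ be obtained by averaging $w_i$ over the cosets of~$P$. Then $w_1-\bar w_1=w_2-\bar w_2$, and this function is left invariant under $\grp{Q_1,Q_2}=Q$. So $w$ is constant on~$P$.

(2) Passing to a quotient, we may assume that $|Q|/3$ is a prime. Let $V=\mF_4=\{0,1,\xi,\xi^2\}$; here $\grp v$ means $\{0,v\}$ for $v\in V$.

Suppose first that $Q$ is generated by an element $c$, acting as multiplication by~$\xi$. Put $V_c=\grp\xi$, $V_{c^{-1}}=\grp1$, and $V_t=\grp{\xi^2}$ for $t\in\grp{c^3}^\#$. For a solution we have $w(c^{i+1})-w(c^i)=s_i\xi^{i+1}$ with $s_i\in\mF_2$, and the condition for $t=c^3$ reads $s_i=s_{i+2}$. As $|Q|$ is odd, all $s_i$ are equal. Therefore $w(c^3)=w(1)$.

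Now let $Q=E_9$, and let $t_i$, $i\in\mZ_3$, be the elements acting as~$\xi$. Put $V_{t_i}=\grp{\xi^i}$ and $V_{t_i^{-1}}=\grp{\xi^{i-1}}$; condition (H2) holds because $t_0t_1t_2=1$. Given a solution $w$, let $\phi_i(y)\in\mF_2$ be the class of $w(y)$ modulo $\grp{\xi^i}^y$. Then $\phi_0+\phi_1+\phi_2=0$ and $\phi_i(y)=\phi_{i-1}(t_iy)$. So $\phi_0$ determines $w$, and
\[
\phi_0(y)+\phi_0(t_1y)+\phi_0(t_1t_2y)=0 .
\]
Exactly two characters $Q\to\mF_4^*$ vanish on $1+t_1+t_1t_2$. Hence there are at most four solutions, and these are the constants.

(3) Let $V=\mF_3(\xi)$ with $\xi^3=\xi+1$, or $V=\mF_2(\xi)$ with $\xi^5=\xi^2+1$, and let a generator $c$ of $Q$ act as multiplication by~$\xi^{-1}$. The hyperplanes $L_i=\{v:\ \mathrm{Tr}(\xi^iv)=0\}$, with $i$ taken modulo $|Q|$, are distinct, and $(L_i)^c=L_{i+1}$. Assign labels $\gamma$ to five pairs $\{i,j\}$ as follows:
\[
\begin{array}{c|ccccc}
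 &\{0,1\}&\{0,3\}&\{1,3\}&\{0,9\}&\{1,9\}\\ \hline
|Q|=13&3&9&0&1&9\\
|Q|=31&10&0&4&4&0
\end{array}
\]
For both orderings of each pair put $V_{c^{j-i}}=L_{\gamma-i}$. The ten residues $j-i$ are distinct, and so are the ten residues $\gamma-i$. Thus we have a hyperplane system, and $V_{c^6}=V$.

The elements $\xi^\gamma$ span a plane, since $\xi^9=\xi+2$ in the first case and $\xi^{10}=\xi^4+1$ in the second. So the intersection $L$ of the hyperplanes $L_\gamma$ has codimension~$2$. Let $w$ be a solution, normalized by $w(1)=0$. We have $w(c^j)-w(c^i)\in L_\gamma$ for each pair. Hence, modulo $L$, the value $w(c)$ lies on a fixed line and determines both $w(c^3)$ and $w(c^9)$. So the differences $w(c^9)-w(c^3)$ do not cover the plane~$V/L$.
\end{proof}

\sbsn
Next we consider groups with a dihedral quotient. The element $(1-z)\un X$ in the following proof is modelled on the signed graphs called toral tessellations in~\cite{MS}.

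\begin{lemma}\label{central}
Let $Z=\grp z$ be a central subgroup of order $2$ in $G$, and let $G/Z\cong D_{2mp}$, where $m>1$ and $p$ is an odd prime. If a non-central involution of $G/Z$ is the image of an element $j$ of order~$4$, then $G$ is not Schur.
\end{lemma}
\begin{proof}
Bars denote images in $G/Z$. Choose $s$ such that $\bar s$ is an involution and the image of $g=js$ has order~$mp$. Put $J=\grp j$, $T=\{1,j\}$ and $X=TsT^{-1}$, and let $P$ be the subgroup of order~$p$.

The double cosets of $\bar J$ span an ideal in the centralizer of $\bar j$ in $\mC\bar G$. So the orbits of conjugation by $\bar j$ on $\bar J\bar P$, together with the double cosets of $\bar J$ outside $\bar J\bar P$, define an S-ring over~$\bar G$. The set $X$ maps bijectively onto its basic set $\bar J\bar s\bar J$. Since $j^2=z$ and $s^2\in Z$, we have $X^{-1}\in\{X,zX\}$ and
\[
(1-z)\,\un X^2=(1-z)\big((1+j)s(1-j)\big)^2=\pm4(1-z).
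\]
Therefore $\{1\}$, $\{z\}$, $X$, $zX$ and the preimages of the other basic sets define an S-ring $\A$ over~$G$.

Put $B_i=Jg^i$, $i\in\mZ_{mp}$. The pairs $(y,x)$ with $xy^{-1}\in X$ form the union of the sets $Tw\times Tsw$, $w\in G$, and they join $B_i$ to $B_{i\pm1}$ only. As $J$ is an $\A$-group, the subgroup $\Delta$ of $\aut(\A)_1$ that fixes each $B_i$ has index at most~$2$.

The pairs going from $B_i$ to $B_{i+1}$ form two disjoint complete bipartite graphs. For $f\in\Delta$, let $c_i\in\mF_2$ be $1$ if $f$ interchanges these graphs, and $0$ otherwise. Then $c_i$ and $c_{i-1}$ tell whether $f$ interchanges the classes of the partitions
\[
\{1,j\}g^i\cup\{j^2,j^3\}g^i\quad\text{and}\quad\{1,j^3\}g^i\cup\{j,j^2\}g^i
\]
of~$B_i$. Hence $f$ interchanges the two $Z$-cosets in $B_i$ if and only if $c_{i-1}+c_i=1$. The cosets of the $\A$-group $ZP$ match the $Z$-cosets in $B_i$ with those in~$B_{i+m}$. So $c_{i-1}+c_i$ has period $m$, that is, $c_{i+m}-c_i$ is a constant~$c$. From $pc=0$ we get $c=0$. Since $c_{-1}=c_0=0$, the permutation $f$ fixes $ZP$ pointwise. Thus the basic set $Z\{x,x^{-1}\}$, $x\in P^\#$, which has four elements, is not an orbit of $\aut(\A)_1$.
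\end{proof}

\begin{corollary}\label{eight}
Let $G=\mZ_p\rtimes R$ be Schur, where $p$ is an odd prime and $R$ is non-cyclic of order~$8$. If the kernel $C$ of the action has order $4$, then $R\cong D_8$ and $C\cong\mZ_4$.
\end{corollary}
\begin{proof}
If $j\in R\setminus C$ has order $4$, then $G/\grp{j^2}\cong D_{4p}$, contrary to Lemma~\ref{central}. So $R\setminus C$ consists of involutions. Then either the claim holds, or $G\cong E_4\times D_{2p}$, which Proposition~\ref{three} excludes.
\end{proof}

Difference sets were already used in~\cite{PV,RyD} to produce non-schurian S-rings over dihedral groups. We prove the instance of this idea that we need.

\begin{lemma}\label{paley}
If $p$ and $q$ are distinct primes congruent to $3$ modulo $4$, then $D_{2pq}$ is not Schur.
\end{lemma}
\begin{proof}
We may assume that $p>3$. Let $U=\mZ_p\times\mZ_q$, let $\eta_p,\eta_q$ be the Legendre symbols, and let $K\le\aut(U)$ be the kernel of $\eta_p\eta_q$. The nonzero squares form a difference set $D\subset\mZ_p$. Let $\A$ be the $U/\mZ_q$-wreath product of $\cyc(K,U)$ and~$\A(D)$.

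Any $f\in\aut(\A)_1$ acts on $U$ as $f_1\times f_2$ and preserves the function $\eta_p(x-x')\eta_q(y-y')$. So $f_1$ or $-f_1$ is an automorphism of the Paley tournament. By Burnside's theorem on groups of prime degree, $f_1$ is multiplication by some~$n$. It also preserves the design, so $nD$ is a translate of~$D$. The elements of $D$ sum to zero, whence $nD=D$. Thus the basic set $\mZ_p^\#$ is not an orbit of $\aut(\A)_1$.
\end{proof}

\sbsn
Here we extend \cite[Theorem~4.1]{EKP2} to semidirect products. The underlying idea, to link three of four pairs of sections and leave the fourth unlinked, is taken from that paper.

Let $G=G_1\times G_2$, and let $A_i\le B_i$ be normal subgroups of $G_i$ with $|B_i/A_i|\le2$. Let $K\le\aut(G)$ leave these six subgroups invariant. Denote by $\A$ the space of $K$-invariant functions $a$ on $G$ such that
\begin{enumerate}
\item[(i)] for $i=1,2$, the function $a$ is constant on $xA_i$ whenever $x=(x_1,x_2)$ and $x_i\notin B_i$,
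\item[(ii)] the restriction of $a$ to $B=B_1\times B_2$ is invariant under $K^{B_1}\times K^{B_2}$.
\end{enumerate}

\begin{lemma}\label{grid}
Suppose that $K$ has a subgroup $K_0$ of index $2$ whose orbit partition differs from that of $K$ on each of $B_1$, $B_2$, $G_1/A_1$, $G_2/A_2$. Then $\A$ is a non-schurian S-ring.
\end{lemma}
\begin{proof}
The $K$-invariant functions satisfying (i) form an S-ring $\A'$, the intersection of $\cyc(K,G)$ with two generalized wreath products of group rings. Let $I_i$ be the ideal of $\A'$ formed by the functions constant on all cosets of~$A_i$. Since $K$ acts trivially on $B_i/A_i$, we have $I_i\subset\A$. The sum of any basic set of $\A'$ outside $B$ lies in $I_1$ or~$I_2$. Hence
\[
\A=\cyc(K^{B_1}\times K^{B_2},B)+I_1+I_2 .
\]
This space is closed under multiplication, so $\A$ is an S-ring. Both $G_1$ and $G_2$ are $\A$-groups.

By the hypothesis, there are nonzero functions $\alpha_i,\beta_i$ on $G_i$ that are fixed by $K_0$ and negated by $K\setminus K_0$, where $\alpha_i$ vanishes outside $B_i$ and $\beta_i$ is constant on the cosets of~$A_i$. The functions $\alpha_1\otimes\beta_2$, $\beta_1\otimes\beta_2$ and $\beta_1\otimes\alpha_2$ belong to~$\A$, so they are fixed by any $f_1\times f_2\in\aut(\A)_1$. Therefore $f_1$ multiplies $\alpha_1$ and $\beta_1$ by one scalar, and $f_2$ multiplies $\alpha_2$ and $\beta_2$ by its inverse. Thus $\aut(\A)_1$ fixes $\alpha_1\otimes\alpha_2$. This function violates (ii), so $\A$ is not schurian.
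\end{proof}

\begin{theorem}\label{semi}
Let $G=N\rtimes(R\times O)$, where $O$ is abelian of odd order and $N$ is cyclic of odd order coprime to $|R\times O|$. Suppose that the direct product $W=N\times O$ decomposes as $W_1\times W_2$ with $\Omega(W_1)=2$, and that one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] $\Omega(W_2)=2$ and $R=1$,
\item[{\rm(b)}] $\Omega(W_2)=1$ and $|R|=4$,
\item[{\rm(c)}] $W_2=1$ and $|R|=8$,
\item[{\rm(d)}] $W_2=1$ and $R=\alt(4)$.
\end{enumerate}
Then $G$ is not a Schur group.
\end{theorem}
\begin{proof}
Assume that $G$ is Schur. For a prime $p$ dividing $|N|$, let $\varepsilon_p:R\times O\to\{\pm1\}$ be the Legendre symbol of the action on $\mZ_p\le N$. It is trivial on~$O$. We first find a subgroup $R_0\le R$ on which all $\varepsilon_p$ are trivial. In cases (a) and (d) take $R_0=R$. In the other cases $R_0$ will have index~$2$, and its existence is clear for cyclic~$R$.

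Let $R=E_4$. If $\varepsilon_p$ and $\varepsilon_q$ are nontrivial and $p\ne q$, then $p\equiv q\equiv3\pmod4$ and some involution inverts both $\mZ_p$ and~$\mZ_q$. This contradicts Lemma~\ref{paley}, so $R_0$ exists. Let $R$ be non-cyclic of order~$8$. By Corollary~\ref{eight}, if $R$ acts nontrivially on $\mZ_p$, then either $R=D_8$ and the kernel is $\mZ_4$, or $R=\mZ_2\times\mZ_4$ and the image has order~$4$. So we can take $R_0\cong\mZ_4$ for non-abelian $R$, and $R_0\cong E_4$ for abelian~$R$.

Put $G_1=W_1$ and $G_2=W_2\times R$, and let $A_1=B_1$ be of prime order. We now choose $A_2$, $B_2$ and an automorphism $\sigma$ of $R$ preserving~$R_0$. In cases (a) and (b), let $A_2=B_2\le W_2$ be of prime order, with $\sigma$ of order $2$ in case~(b). In case (d), let $A_2=B_2=E_4$ and let $\sigma$ be conjugation by a transposition. In case (c), let $B_2=R_0$ and choose $A_2$ of order $2$ and $\sigma$ so that $\sigma$ induces involutions on $R_0$ and~$R/A_2$. The following automorphisms do this:
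\begin{itemize}
\item inversion for $\mZ_8$, and a unipotent Jordan block of size $3$ for~$E_8$;
\item $(a,b)\mapsto(ab^2,ab)$ for $\grp a\times\grp b=\mZ_2\times\mZ_4$;
\item $(a,b)\mapsto(a^{-1},ab)$ for non-abelian $R=\grp{a,b}$ with $R_0=\grp a$.
\end{itemize}

Let $K$ consist of the automorphisms $(w,x)\mapsto(w^n,x^{\sigma^e})$ of $G_0=W\times R$ such that the Legendre symbol of $n$ modulo every prime divisor of $|W|$ equals $(-1)^e$. Those with even $e$ form a subgroup $K_0$ as in Lemma~\ref{grid}, and we obtain a non-schurian S-ring $\A_0$ over~$G_0$.

Each automorphism $\lambda_y$ of Lemma~\ref{twist} has the form $(w,x)\mapsto(w^n,x)$. It centralizes $K$ and preserves $G_i$, $A_i$ and $B_i$, so it permutes the basic sets. If $y\in W\times R_0$, then $\lambda_y\in K_0$ fixes all of them. Finally, $W\times R_0$ has index at most $2$, and it is an $\A_0$-group because it is $K$-invariant and contains $A_1\times A_2$. Thus Lemma~\ref{twist} gives a non-schurian S-ring over $G$, a contradiction.
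\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:main}

By Theorem~\ref{known}(3) we may assume that the Schur group $G$ is not nilpotent. Let $N\ne1$ be the last term of its lower central series. Since $G$ is metabelian, $N$ is abelian, and therefore it has a complement $H$ \cite[VI.7.15]{Hu}. The group $H$ is nilpotent and $[N,H]=N$. By Theorem~\ref{known}(3), $H=S\times O$, where $S$ is a $2$-group and $O$ is abelian of odd order.

\begin{lemma}\label{resid}
Every nontrivial Sylow subgroup $N_p$ of $N$ is a Sylow subgroup of~$G$, and is either cyclic of odd order or isomorphic to~$E_4$.
\end{lemma}
\begin{proof}
The Hall subgroup $H_{p'}$ normalizes the Sylow $p$-subgroup $R=N_pH_p$ of~$G$. It does not centralize $R$, since $[N_p,H]=N_p$. So $G$ has a section $R\rtimes\grp c$, where $c$ acts nontrivially and has prime order $r\ne p$. If $R$ is cyclic, then $p$ is odd. If $R$ is cyclic or $R\cong E_4$, then $R=[R,c]\le N_p$, as required. We exclude the other possibilities for $R$ allowed by Theorem~\ref{known}.

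If $p$ is odd, then $p=3$ and $R$ is abelian. So $c$ acts nontrivially on the socle of $R$, which is $E_9$ or~$E_{27}$. This gives a non-abelian section $E_9\rtimes\mZ_2$ or $E_{27}\rtimes\mZ_{13}$.

Let $p=2$. The groups $D_{2^k}$ with $k\ge3$ and $\mZ_2\times\mZ_{2^k}$ with $k\ge2$ have no automorphism of odd prime order. For $R=Q_8$ or $G_{16}$, the group $[R,c]$ would be the non-abelian group~$Q_8$. Hence $R$ is $E_8$, $E_{16}$ or~$E_{32}$. Decomposing it into irreducible $\grp c$-modules, we find one of the sections $\mZ_2\times\alt(4)$, $E_{16}\rtimes\mZ_3$, $E_{16}\rtimes\mZ_5$, $E_8\rtimes\mZ_7$, $E_{32}\rtimes\mZ_{31}$, the last four being Frobenius groups.

None of these sections is Schur, by Theorem~\ref{known}(4) and Proposition~\ref{three}(3).
\end{proof}

Suppose that $|N|$ is even. Then $H=O$ acts nontrivially on $N_2=E_4$, so $|H|=3$ by Proposition~\ref{three}(2). Thus $G=\mZ_m\rtimes\alt(4)$ with $m$ coprime to~$6$. By Theorem~\ref{semi}(d), $m$ is $1$ or a prime. As $[N,H]=N$, the group $G$ occurs in item~(5).

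From now on $N$ is cyclic of odd order coprime to $|H|$. Put $W=N\times O$. Every subgroup of $W$ has the form $N_1\times O_1$, and $N_1\rtimes(R\times O_1)\le G$ for all $R\le S$. So we may apply Theorem~\ref{semi} to subgroups of $W$ and~$S$. By its case (a), $W$ is one of
\[
\mZ_{p^k},\qquad\mZ_{p^k}\times\mZ_q,\qquad\mZ_p\times\mZ_q\times\mZ_r ,
\]
where the odd primes $p,q,r$ need not be distinct. Since $N\ne1$ is a cyclic Hall subgroup of $W$, cases (b) and (c) give
\begin{equation}\label{WS}
|S|\ge4\ \Rightarrow\ W\cong\mZ_{p^k}\text{ or }\mZ_{pq},\qquad\quad|S|\ge8\ \Rightarrow\ W\cong\mZ_p .
\end{equation}
If both $W$ and $S$ are cyclic, it follows that $G$ occurs in item~(1). Three cases remain.

\case1 $W$ is not cyclic. Then $W\ge E_9$ by Theorem~\ref{known}(2). Hence $N=\mZ_p$, $O=E_9$ and $|S|\le2$. The group $E_9\times D_{2p}$ is excluded by Proposition~\ref{three}(1). So $H$ induces on $N$ a group of order $3$ or $6$, and $G$ is one of the last three groups in item~(4).

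\case2 $S=E_4$. If $O=1$, then \eqref{WS} and $[N,S]=N$ show that $G$ is $D_{4p^k}$, $D_{4pq}$ or $D_{2p}\times D_{2q}$. Otherwise $N=\mZ_p$ and $O=\mZ_q$, and $H$ induces on $N$ a group of order $2$, $2q$ or~$q$. Accordingly, $G$ is $D_{4p}\times\mZ_q$, $\mZ_2\times F_{p,2q}$ or $E_4\times F_{p,q}$. The last group is excluded by Proposition~\ref{three}(1).

\case3 $S$ is not cyclic and $|S|\ge8$. Then $G=\mZ_p\rtimes S$. Let $C$ be the kernel of the action; the group $S/C$ is cyclic and nontrivial. If $|C|=2$, then $S\cong C\times S/C$ and $G\cong\mZ_2\times F_{p,2^k}$.

Let $|C|\ge4$, and let $S_1/C$ be the subgroup of order $2$ in~$S/C$. The group $S_1$ is not cyclic: if $S$ is abelian, then $S_1$ contains all its involutions, and otherwise $S_1=S$ by Theorem~\ref{known}(3). So $C$ contains a normal subgroup $C_1$ of $S_1$ such that $S_1/C_1$ is non-cyclic of order~$8$. By Corollary~\ref{eight}, $S_1/C_1\cong D_8$ and $C/C_1\cong\mZ_4$. Neither $Q_8$ nor $G_{16}$ maps onto $D_8$, so $S$ is dihedral. Its only maximal subgroup that maps onto $\mZ_4$ is the cyclic one. Thus $G$ is dihedral, and $G\cong D_{24}$ by Theorem~\ref{known}(5).\qed

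\section{Proofs of Theorems~\ref{3p} and~\ref{2p}}\label{s:frob}

In this section $\A$ is an S-ring over $G=F_{p,r}$, where $r\in\{2,3\}$, and $P=\grp g$ is the subgroup of order~$p$. All elements outside $P$ have order~$r$.

\begin{lemma}\label{circ}
If conjugation by some $h\in G\setminus P$ fixes every basic set, then $\A$ is schurian.
\end{lemma}
\begin{proof}
Left multiplication by $h$ is an automorphism of~$\A$. Together with right multiplication by $g$ it generates a regular group $\mZ_{rp}$, which is Schur.
\end{proof}

\sbsn
When $P$ is an $\A$-group we reduce $\A$ modulo $p$ and compare degrees of polynomials, a technique that goes back to Wielandt~\cite{Wie69}. We combine it with the following special case of a theorem of Carlitz, Lewis, Mills and Straus~\cite{CLMS}.

\begin{theorem}\label{clms}
Let $l<p-1$ be a divisor of $p-1$. A polynomial of degree $l$ over $\mF_p$ that takes exactly $(p-1)/l+1$ values on $\mF_p$ has the form $\alpha(x-c)^l+\gamma$.
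\end{theorem}

\begin{proposition}\label{Pyes}
Let $P$ be an $\A$-group. Then either $\A$ is schurian, or $r=2$ and $\A=\A(D)$ for a nontrivial difference set~$D$.
\end{proposition}
\begin{proof}
We have $\A_P=\cyc(K,P)$, where $K\le\mF_p^*$; put $k=|K|$. Fix $h\in G\setminus P$. The preimage of the basic set of $\A_{G/P}$ containing $hP$ is $U=\bigcup_{i\in I}h^iP$, where $I=\{1\}$, or $r=3$ and $I=\{1,-1\}$. If $U$ is a basic set, then $\A$ is a wreath product of schurian S-rings. So let $U$ contain at least two basic sets, and let $X$ be a smallest one.

Let $M$ be the space of functions $U\to\mF_p$ that are constant on basic sets. We write $a\in M$ as a tuple of polynomials $a_i(x)=a(h^ig^x)$, $i\in I$, of degree less than~$p$. The {\it degree} $e$ of $a\ne0$ is the largest of their degrees, and its {\it leading vector} is formed by their coefficients at~$x^e$.

Recall that for $e,e'\le p-1\le e+e'$ the leading term of $\sum_{y\in\mF_p}y^e(x+y)^{e'}$ is
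\[
-\binom{e'}{p-1-e}x^{e+e'-(p-1)}\ne0 .
\]
The $K$-invariant functions on $P$ are the polynomials in~$x^k$. For $a,a'\in M$, the restriction of $a^*a'$ to $P$ is the $K$-invariant function $\sum_i\sum_ya_i(y)a_i'(x+y)$. Also, $M$ is invariant under right multiplication in $\mF_pG$ by the function $x^{p-1-jk}$ on~$P$. We obtain two rules.
\begin{enumerate}
\item[(R1)] If $a,a'\in M$ have degrees $e,e'$, where $e+e'\ge p-1$ and $k\nmid e+e'$, then their leading vectors are orthogonal.
\item[(R2)] If $a\in M$ has degree $e\ge jk$, then $M$ has an element of degree $e-jk$ with the same leading vector.
\end{enumerate}

The coefficient of $a_i$ at $x^{p-1}$ is $-\sum_xa_i(x)$, which does not depend on $i$ by Lemma~\ref{cosets}. So all elements of degree $p-1$ have constant leading vectors, and $\un X$ is such an element. By (R2) there is an element of degree $k$ with a constant leading vector. Multiplying pointwise by its powers, we see that every element of degree divisible by $k$ has a constant leading vector.

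Now let $a\in M$ have degree $e$ not divisible by~$k$. By (R1) with $a'=\un X$, we have $|I|=2$, and the leading vector of $a$ is proportional to $(1,-1)$. Moreover, $k$ divides $2e$. This follows from (R1) with $a'=a$ if $2e\ge p-1$, and otherwise from the fact that the pointwise square of $a$ has a constant leading vector.

Put $l=k/2$ if such an $a$ exists, and $l=k$ if not. All degrees are multiples of $l$, and elements of equal degree have proportional leading vectors. By (R2) there is $b\in M$ of degree~$l$. Hence its pointwise powers $b^j$, $0\le j\le(p-1)/l$, form a basis of~$M$. So $U$ consists of $(p-1)/l+1$ basic sets, and these are the level sets of~$b$. Each of them meets every coset $h^iP$, $i\in I$. If $l<p-1$, then Theorem~\ref{clms} gives
\begin{equation}\label{form}
b_i=\alpha_i(x-c_i)^l+\gamma_i,\qquad i\in I .
\end{equation}

Let $l=p-1$. Then $\A_P$ has rank $2$ and $U$ consists of two basic sets. Write $Y=X\cap hP=hD$, so that $n=|D|<p/2$. If $r=2$, then $\un D^*\un D=\un X^*\un X\in\A_P$. Thus $D$ is a difference set and $\A=\A(D)$, and we may assume that $n=1$. If $r=3$, then $X=Y$ or $X=Y\cup Y^{-1}$, and the restriction of $\un X^2$ to $h^{-1}P$ is
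\[
\un Y^2=s\,\un Y^*+t\,\un{h^{-1}P}
\]
for some integers $s,t$ with $|s|\le n$. From $n^2=sn+tp$ we get $s=n$ and $t=0$. So $|D^hD|=|D|$, which forces $n=1$. Thus \eqref{form} holds for $l=p-1$ as well.

If $|I|=1$, then \eqref{form} shows that $U$ contains a one-element basic set, and we may take it to be~$\{h\}$. The basic sets are then the products of the powers of $h$ with the orbits of $K$ on $P$, so $\A$ is cyclotomic.

If $|I|=2$, then the number of two-element basic sets in $U$ is $1$ for $l>1$ and $p$ for $l=1$. So one of them is symmetric, and we may take it to be $\{h,h^{-1}\}$; this change of $h$ only shifts the variables. After subtracting a constant and scaling, $b=(x^l,\epsilon x^l)$ with $\epsilon=\pm1$. Let $h^{-1}gh=g^\xi$. Then
\[
b^*=\big(\epsilon(-\xi^{-1}x)^l,\ (-\xi x)^l\big)\in M .
\]
Its leading vector is proportional to that of $b$, so $\xi^{2l}=1$. As $\xi^3=1$, we get $\xi^l=1$, and in particular $\xi\in K$. Hence conjugation by $h$ fixes every basic set, and Lemma~\ref{circ} applies.
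\end{proof}

\sbsn
When $P$ is not an $\A$-group we use characters. The arithmetic below is of the kind used by Wielandt for primitive groups of degree $2p$ \cite[Ch.~V]{Wie64} and by P.~M.~Neumann for degree~$3p$. The primes $31$ and $3a^2+3a+1$ already appear in Neumann's work; see~\cite{AC} for its version for association schemes. In our setting the multiplicities are not known in advance, and they are found with the help of identity~\eqref{gram}.

\begin{proposition}\label{Pno}
Suppose that $P$ is not an $\A$-group, and that $p$ is as in Theorem~\ref{3p} if $r=3$. Then either $\A$ has rank $2$, or there is an $\A$-group $H$ of order $r$ such that $HXH=X$ for all basic sets $X$ outside~$H$.
\end{proposition}
\begin{proof}
For a linear character $\chi$ of $P$, let $\tau_\chi$ be the restriction to $\A$ of the induced character~$\chi^G$. The character of the module $\mC G$ is $\tr=\sum_\chi\tau_\chi$. For $x\in P^\#$ let $t_X(x)$ be the number of conjugates of $x$ in~$X$. Then for every $\A$-set $X\subset G^\#$,
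\begin{equation}\label{tau}
\tau_\chi(\un X)=\sum_{x\in P^\#}t_X(x)\chi(x),\qquad\chi\ne1 .
\end{equation}

The character $\tau_1$ is the sum of the restrictions of the $r$ linear characters of~$G$. It shares a constituent with some $\tau_\chi$, $\chi\ne1$, since otherwise $\un P/p$ would be a sum of central idempotents of~$\A$. The principal character occurs in $\tr$ only once. By Galois conjugation, it follows that the restriction of each non-principal linear character of $G$ occurs in each $\tau_\chi$, $\chi\ne1$, always with the same positive multiplicity.

Until the last paragraph of the proof we assume that these restrictions coincide, which is automatic for $r=2$. Denote them by~$\theta$. Then
\begin{equation}\label{theta}
\theta(\un X)=\frac{r|X\cap P|-|X|}{r-1},\qquad\tau_\chi=(r-\delta)\theta+\rho_\chi\quad(\chi\ne1),
\end{equation}
where the characters $\rho_\chi$ are Galois conjugate, have degree $\delta<r$, and contain neither $\theta$ nor the principal character. If $\delta=0$, then $\A$ has rank~$2$. So let $\delta\ge1$, and put
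\[
K=\{b\in\mF_p^*:\ \rho_{\chi^b}=\rho_\chi\},\qquad
\mu(b)=\sum_\psi\frac{\rho_\chi(e_\psi)\rho_{\chi^b}(e_\psi)}{\tr(e_\psi)},
\]
where $\psi$ runs over the irreducible characters of~$\A$. Neither depends on $\chi\ne1$, and $\sum_b\mu(b)=\delta$. We claim that
\begin{equation}\label{gram}
\frac1r\sum_{X\in\mathcal S}\frac{t_X(x)\,t_X(x^b)}{|X|}=\mu(b)-\frac{\delta-1}{p+1},\qquad x\in P^\#,\ b\in\mF_p^* .
\end{equation}

Let $\Pi:\mC G\to\A$ be the orthogonal projection, that is, averaging over the basic sets. Let $u_x$ be the average of the conjugates of~$x$. The left-hand side of \eqref{gram}, multiplied by $p$, equals $|G|\,\langle\Pi u_{x^b},\Pi u_x\rangle$. On the other hand, $\Pi$ is a homomorphism of $\A$-bimodules, so $\Pi u_x$ is central in~$\A$. Hence
\begin{equation}\label{proj}
\Pi u_x=\sum_\psi\frac{w_\psi(x)}{\tr(e_\psi)}\,e_\psi,\qquad
w_\psi(x)=\tr(u_xe_\psi)=\sum_\chi\tau_\chi(e_\psi)\chi(x).
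\end{equation}
The same quantity therefore equals $\sum_\psi w_\psi(x^b)\overline{w_\psi(x)}/\tr(e_\psi)$. The principal character contributes~$1$. We have $w_\theta(x)=\delta-1$, and $\tr(e_\theta)=p+1$ if $\delta=2$; so $\theta$ contributes $(\delta-1)/(p+1)$. The other characters contribute
\[
\sum_{a\in\mF_p^*}\mu(a)\sum_{\chi\ne1}\chi(x^{b-a})=p\mu(b)-\delta .
\]
Adding up, we obtain~\eqref{gram}.

We also record what happens when $K=\mF_p^*$. Then the characters $\tau_\chi$, $\chi\ne1$, are equal to one rational character~$\tau$. By \eqref{tau}, for any $\A$-set $X\subset G^\#$ the number $t_X=t_X(x)$ does not depend on $x$, and $\tau(\un X)=-t_X$. If in addition $r=3$, put
\[
n=p-1,\qquad y_X=-\theta(\un X)\in\mZ,\qquad c_X=3y_X(y_X-1)/n .
\]
By \eqref{theta}, $|X|=t_Xn+2y_X$. Evaluating $\tr$ at $\un X\,\un Y^*$ gives
\[
3p|X\cap Y|=|X||Y|+2y_Xy_Y+n\,\tau(\un X\,\un Y^*).
\]
It follows that
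\begin{gather}
n\mid6y_Xy_Y\quad\text{if }X\cap Y=\emptyset,\label{disj}\\
\tau(\un X^2)=t_X(3-t_X)n+(6-4t_X)y_X+3t_X-2c_X\quad\text{if }X=X^{-1}.\label{square}
\end{gather}
Since $\tau(\un X^2)\equiv\tau(\un X)^2\pmod2$, the number $c_X$ is an integer for symmetric~$X$.

\case1 $\delta=1$. Here $\A$ is commutative of rank $d+2$, where $d=(p-1)/|K|$. Since $\mu$ vanishes outside $K$, identity \eqref{gram} shows that no basic set meets two of the $d$ orbits of $K$ on~$P^\#$.

Suppose that each of these orbits meets at least two basic sets. Then $2d\le d+1$, so $K=\mF_p^*$, and there are just two basic sets in $G^\#$, both meeting~$P$. If $r=2$, then $t_X=1$ for both. This is impossible, because the one containing an involution is symmetric. If $r=3$, then exactly one of them has $t_X=1$, and so it is symmetric. With $y=y_X$ we have $\rho_\chi(\un X)=2y-1$, and \eqref{square} reads
\[
2y^2+(2y-1)^2=2n+2y+3-2c_X .
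\]
Hence $c_X=1$ and $p=3y^2-3y+1$, contrary to the hypothesis.

Thus some orbit $C$ equals $X\cap P$ for a basic set~$X$. It is a union of conjugacy classes of $G$, and $\un Ce_\psi$ is a scalar multiple of $e_\psi$ for every $\psi\ne\theta$. As $w_\theta$ vanishes on $P^\#$, formula \eqref{proj} gives
\[
\un C\,(1-e_\theta)=\Pi\un C=\frac{|C|}{|X|}\,\un X .
\]
Restrict this equality to~$P$. No character of $P$ vanishes on $\un C$, so $\un C$ is invertible, and we conclude that $e_\theta$ vanishes on~$P^\#$. By \eqref{idem}, $\theta(\un Y)=0$ for all basic sets $Y$ meeting~$P^\#$. Now $\theta(\un G)=0$ and \eqref{theta} show that the union of the basic sets disjoint from $P$ has $r-1$ elements. Being symmetric, it equals $H^\#$ for a subgroup $H$ of order~$r$. By \eqref{idem} again, $e_\theta=1-\un H/r$. This element annihilates $\un Y$ for every basic set $Y$ outside $H$, whence $HYH=Y$.

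\case2 $\delta=2$. We show that this is impossible. Here $r=3$, $p\notin\{7,19,31\}$ and $m_\theta=p+1$. From \eqref{idem} and $\theta(e_\theta)=1$ we get
\begin{equation}\label{norm}
\sum_{X\ne\{1\}}\frac{\theta(\un X)^2}{|X|}=\frac{3p}{p+1}-1<2 .
\end{equation}

Suppose first that $K\ne\mF_p^*$. By \eqref{gram}, $\mu(b)>0$ for all $b$, so any two characters $\rho_\chi$ have a common constituent. They are not all equal, so each is a sum of two distinct linear characters. These pairs form a star or a triangle.

In the case of a star, $\mu(b)=1/(p-1)$ for $b\notin K$, and the sum in \eqref{gram} equals $6/(p^2-1)$. Its nonzero terms exceed $1/(3p)$. Hence $p=13$, and there is a single nonzero term, with $|X|=28$ and $t_X(x)=1$. There is at most one basic set of this size, and $x$ is arbitrary. So $|X\cap P|=4$ and $\theta(\un X)=-8$, contrary to~\eqref{norm}.

In the case of a triangle, $\A$ has rank $5$ and a linear character $\psi$ with $2\psi=\rho_\chi+\rho_{\chi'}-\rho_{\chi''}$. Let $\mathfrak p$ be the prime over $p$ in the $p$th cyclotomic field. On integral elements of $\A$ we have $\tau_\chi\equiv\tau_1\pmod{\mathfrak p}$ for all~$\chi$. Therefore
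\[
2\psi(\un X)\equiv|X|+\theta(\un X),\qquad2\psi(\un X)^2\equiv|X|^2+\theta(\un X)^2\pmod{\mathfrak p}
\]
for each basic set~$X$. So $p$ divides $|X|-\theta(\un X)=3|X\setminus P|/2$. Thus one basic set contains $G\setminus P$, and another lies in $P^\#$ and generates $P$, a contradiction.

Hence $K=\mF_p^*$. Note that $6\mid n$ and $n\ge12$. Let $X$ be a symmetric basic set with $t_X=1$, and put $y=y_X$, $c=c_X$. The two eigenvalues of $\un X$ in the representation with character $\tau-\theta$ are real, and their sum is $y-1$. By \eqref{square},
\[
2n+2y+3-2c-y^2\ge(y-1)^2/2,\quad\text{that is,}\quad3y\ge(c-4)n+4c-5 .
\]
If $c\ge5$, then $3y>3c$ and $3y-3>n$, which contradicts $3y(3y-3)=3cn$. Therefore
\begin{equation}\label{cbound}
c_X\in\{0,1,2,3,4\}.
\end{equation}

Let $Y$ be the union of the basic sets disjoint from $P$, and put $y_0=y_Y=|Y|/2$. By \eqref{norm}, $y_0\le3$. Since $n$ divides $3y_0(y_0-1)$ and $n\notin\{6,18\}$, we have $y_0\le1$. The equalities $\theta(\un G)=0$ and $\tau(e_\theta)=1$ give the last two of the relations
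\begin{equation}\label{sums}
\sum t_X=3,\qquad\sum y_X=1-y_0,\qquad\sum\frac{t_Xy_X}{t_Xn+2y_X}=-\frac3{n+2},
\end{equation}
where $X$ runs over the basic sets meeting~$P^\#$. Comparing signs, we see that there are at least two such sets.

Suppose that there are two of them, or three that are not all symmetric. Then one is symmetric with $t_X=1$; write $y=y_X$ and $c=c_X$. In both situations the last relation in \eqref{sums} becomes
\[
\frac y{n+2y}+\frac w{n+w}=-\frac3{n+2},\qquad w=1-y_0-y .
\]
For $y_0=0$ this simplifies to $3y=(c-4)n+4c-5$. Reducing modulo $3$ and using \eqref{cbound}, we get $c=2$ and $3y=3-2n$. Then $3y(3y-3)=6n$ gives $n=3$, which is false. For $y_0=1$ it simplifies to $y^2(n+4)=n(n+y)$. By \eqref{disj}, $y=en/6$ with $e\in\mZ$, so $e^2(n+4)=36+6e$. As $n\ge12$, this forces $e=\pm1$ and $n\in\{26,38\}$, which is false again.

So there are three symmetric sets $X_i$, each with $t_{X_i}=1$; denote their parameters by $y_i$ and~$c_i$. Since $n+2\equiv2\pmod6$ and $n\ge12$, some prime power $m$ divides $n+2$ but not~$48$. By \eqref{sums}, $m$ divides $n+2y_i$ for some $i$ with $y_i\ne0$, say $i=3$. Then $m$ divides $2(y_3-1)$, hence $2c_3n$, and hence~$4c_3$. By \eqref{cbound}, $c_3=0$ and $y_3=1$. Now \eqref{disj} gives $y_0=0$, so $y_2=-y_1$, and \eqref{sums} reduces to $y_1^2(n+6)=n^2$. Thus $n+6$ is a square dividing $36$, and $p=31$. This contradiction completes Case~2.

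\medskip
It remains to consider $r=3$ when the two restrictions $\theta_1,\theta_2$ are distinct. Then $\tau_\chi=\theta_1+\theta_2+\psi_\chi$ with a linear character $\psi_\chi\ne\theta_1,\theta_2$, so $\A$ is commutative. Its $*$-invariant elements form an S-ring $\A'$ on which $\theta_1=\theta_2$. As $e_{\theta_1}+e_{\theta_2}\in\A'$, this S-ring falls under Case~1. Let $H$ be the group found there, and let $X$ be a basic set of $\A$ outside~$H$. Then the $\A$-set $HX$ lies in $X\cup X^{-1}$. If $HX\ne X$, then by Lemma~\ref{cosets} the set $X$ contains exactly half of a coset of $H$, which is absurd. So $HX=X$, and $XH=X$ by commutativity.
\end{proof}

\noindent{\bf Proof of Theorems~\ref{3p} and~\ref{2p}.}
The S-rings described in Proposition~\ref{Pno} are schurian by Lemma~\ref{circ}. Together with Proposition~\ref{Pyes} this proves Theorem~\ref{3p}; its last assertion holds because $3a^2+3a+1\not\equiv3\pmod5$.

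It also shows that a non-schurian S-ring over $D_{2p}$ equals $\A(D)$ for a nontrivial difference set~$D$. By \cite[Lemma~5.2]{PV}, $\A(D)$ is schurian if and only if the automorphism group of the design is $2$-transitive on points and transitive on flags and on antiflags. The first condition implies the other two. Indeed, the incidence matrix is nonsingular, so the permutation characters on points and on blocks coincide, and a $2$-transitive group has exactly two orbits on the point-block pairs.\qed

\begin{remark}
Some restriction on $p$ in Theorem~\ref{3p} is necessary. The images of $\{0,1,4\}\subset\mZ_{19}$ under $F_{19,3}$ form a Steiner triple system, and the group acts regularly on its $57$ blocks. The block graph is strongly regular of valency $24$, and gives an S-ring of rank~$3$. It is not schurian, since there is no primitive group of degree $57$ and rank $3$ (see the tables in~\cite{DM}).
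\end{remark}

\section{Proof of Theorem~\ref{dens}}\label{s:sieve}

The second assertion of the theorem follows from the first one and Theorem~\ref{2p}. Call a prime $p\equiv1\pmod4$ {\it bad} if $\mZ_p$ contains a nontrivial difference set. The letter $\ell$ always denotes a prime. We start from the classical self-conjugacy argument.

\begin{lemma}\label{param}
For a bad prime $p$ there are positive integers $a,b,u,v$ such that
\[
p=ab+1=au+bv,\qquad v<a<\sqrt p,
\]
and $p$ is a quadratic residue modulo every odd prime dividing~$uv$.
\end{lemma}
\begin{proof}
Let $D$ be a nontrivial difference set of size~$k$. For a non-principal character $\chi$, the number $|\chi(\un D)|^2=k(p-k)/(p-1)$ is an integer. So we can write $p-1=ab$, $k=au$ and $p-k=bv$, and then $|\chi(\un D)|^2=uv$. Passing to the complement of $D$ if necessary, we have $a\le b$. From $k>1$ we get $v<a$.

Suppose that a prime $\ell\mid uv$ is a non-residue modulo~$p$. Then some power of $\ell$ is $-1$ modulo~$p$. So the primes over $\ell$ in the $p$th cyclotomic field, which are unramified, are fixed by complex conjugation. Hence $\ell$ divides $\chi(\un D)$, and all coefficients of $\un D$ are congruent modulo~$\ell$. This is absurd. It remains to apply quadratic reciprocity.
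\end{proof}

We need three standard results. Below $\omega(n,y)$ is the number of primes $\ell\le y$ dividing~$n$.
\begin{enumerate}
\item[(N1)] For every $y\ge2$ there are real numbers $\lambda_d$, supported on the squarefree $d\le y$, with $\lambda_1=1$, $|\lambda_d|\le1$ and $\sum_{d\mid n}\lambda_d\ge0$ for all $n$, such that
\[
\sum_d\lambda_dg(d)\ll\prod_{\ell\le y}(1-g(\ell))
\]
for all multiplicative $g$ with $0\le g(\ell)\le\min(1/2,3/\ell)$. This is the fundamental lemma of the sieve \cite[Ch.~6]{IK}.
\item[(N2)] Uniformly for $16\le y\le x$,
\[
\sum_{p\le x}\big(\omega(p-1,y)-\log\log y\big)^2\ll\pi(x)\log\log y .
\]
This is Tur\'an's inequality for shifted primes. It follows from the Bombieri--Vinogradov theorem \cite[Ch.~17]{IK} on expanding the square, since primes $\ell>x^{1/5}$ contribute at most $4$ to~$\omega(p-1,y)$.
\item[(N3)] The upper limit, as $x\to\infty$, of the proportion of primes $p\le x$ such that $p-1$ has a divisor in $(x^{1/2-\epsilon},x^{1/2}]$ tends to $0$ with $\epsilon$ \cite[Theorems~1 and~6]{Fo}.
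\end{enumerate}

Fix a small $\epsilon>0$, and a power $A_0$ of $2$ that is large in terms of~$\epsilon$. We count the bad primes $p\le x$ according to the size of the number $a$ in Lemma~\ref{param}. By (N3) it suffices to treat $a\le x^{1/2-\epsilon}$.

\case1 $a\le A_0$. Fix $a$ and~$v$. We have $a^2u=(a-v)p+v$. Let $\ell>a$ be a prime modulo which $-v(a-v)$ is a non-residue. Then $(a-v)p+v\not\equiv0\pmod\ell$, since otherwise $\ell\mid u$ and $p$ is a non-residue modulo~$\ell$. The sum of the reciprocals of these $\ell$ diverges. By the prime number theorem for progressions, this case contains $o(\pi(x))$ primes.

\case2 $A<a\le2A$, where $A$ is a power of $2$ and $A_0\le A\le x^{1/2-\epsilon}$. Call $p$ {\it typical} if $p>\sqrt x$ and
\[
\omega(p-1,y)\le1.21\log\log y\quad\text{for all }y\in[A_0,x].
\]
Apply (N2) at $y=x$ and at the points $y<x$ with $\log\log y=1.1^i\log\log A_0$, $i\ge0$. It shows that for large $x$ all but $O(\pi(x)/\log\log A_0)$ primes $p\le x$ exceed $\sqrt x$ and satisfy $\omega(p-1,y)\le1.1\log\log y$ at all these points. Such primes are typical.

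For coprime $a,v$ with $A<a\le2A$ and $0<v<a$, the solutions of
\begin{equation}\label{quadric}
au+bv=ab+1
\end{equation}
are $b=b_0+am$, $u=u_0+(a-v)m$, where $0<b_0<a$ and $m\in\mZ$. Let $\mathcal Q$ be the set of all such quadruples $(a,v,b,u)$ with $0\le m<M=\lceil x/A^2\rceil$. It contains the quadruples of all bad primes under consideration.

Put $\eta=\epsilon/4$ and $z=A^\eta$. For $5\le\ell\le z$ define a function on $\mathcal Q$ by
\[
\nu_\ell=\begin{cases}
1&\text{if $\ell\mid ab+1$, or if $\ell\mid uv$ and $ab+1$ is a non-residue modulo $\ell$},\\
1/2&\text{if $\ell\mid ab$},\\
0&\text{otherwise},
\end{cases}
\]
and put $\nu_\ell=0$ for the other primes. Modulo $\ell$, equation \eqref{quadric} has $\ell^3-\ell$ solutions. Among them, $\ell(\ell-1)$ have $ab+1=0$, another $(\ell-1)^2$ have $uv=0$ and $ab+1$ a non-residue, and $2\ell(\ell-1)$ have $ab=0$. So the mean value of $\nu_\ell$ over these solutions is
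\[
g(\ell)=\frac{3\ell-1}{\ell(\ell+1)},\qquad5\le\ell\le z,
\]
and $g(\ell)=0$ for the other primes. Take the weights $\lambda_d$ and $\lambda'_e$ of (N1) for $y=z$ and $y=x^\eta$, and put
\[
F=\sum_d\lambda_d\prod_{\ell\mid d}\nu_\ell,\qquad
F'=\sum_{\substack{e\mid ab+1\\ \ell\mid e\,\Rightarrow\,\ell>z}}\lambda'_e .
\]
Then $F'\ge0$. Also $F\ge\prod_\ell(1-\nu_\ell)\ge0$, because both sides are affine in each $\nu_\ell$ and the inequality holds when all $\nu_\ell$ are $0$ or~$1$. For the quadruple of a typical bad prime we have
\begin{equation}\label{lower}
F'=1\quad\text{and}\quad F\ge2^{-\omega(p-1,A)}\ge(\log A)^{-0.84}.
\end{equation}

Fix $a$ and $v$, and let $\bar F,\bar F'$ be the mean values of $F,F'$ as periodic functions of~$m$. Their terms have coprime periods $d\le z$ and $e\le x^\eta$. Hence
\[
\sum_{0\le m<M}FF'=M\bar F\bar F'+O(x^{4\eta}).
\]
The numbers $ab+1$ run over a progression with difference $a^2$, and $a$ has $O(1/\eta)$ prime factors greater than~$z$. So (N1) gives
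\[
\bar F'\ll\prod_{z<\ell\le x^\eta,\ \ell\nmid a}\Big(1-\frac1\ell\Big)\ll_\epsilon\frac{\log A}{\log x}.
\]

Next we sum the non-negative numbers $\bar F$ over the pairs $(a,v)$. As $m$ runs over the residues modulo $d$, the pair $(b,u)$ runs over all $d$ solutions of \eqref{quadric} modulo~$d$. By M\"obius inversion, the coprime pairs $(a,v)$ are equidistributed among the classes modulo $d$ with $\gcd(a,v,d)=1$, with an error $O(A\log A)$ in each class. If $B\ll A^2$ is the total number of pairs, then
\[
\sum_{a,v}\bar F=B\sum_d\lambda_dg(d)+O(z^3A\log A)\ll_\epsilon\frac{A^2}{(\log A)^3}
\]
by (N1). Since $A^2x^{4\eta}\le x^{1-\epsilon}$, we conclude that
\[
\sum_{\mathcal Q}FF'\ll_\epsilon\frac{\pi(x)}{(\log A)^2}.
\]
By \eqref{lower}, the number of typical bad primes with $A<a\le2A$ is $O_\epsilon(\pi(x)(\log A)^{-1.16})$. The sum over the powers $A\ge A_0$ of $2$ is $O_\epsilon(\pi(x)(\log A_0)^{-0.16})$.

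\medskip
Letting first $x\to\infty$, then $A_0\to\infty$, and finally $\epsilon\to0$, we see that the bad primes have density zero.\qed

\end{document}
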